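# Geodesic bases for the Hecke algebras of $G(de,e,n)$, their parabolic modules and their cocenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neaime proved that geodesic normal forms give bases of the Hecke algebras of $G(e,e,n)$ and $G(d,1,n)$, and asked whether this holds for $G(de,e,n)$. We prove that it does, and we obtain two further basis theorems for the whole series. Geodesic words for minimal coset representatives give a basis over every parabolic subalgebra, which proves the Malle–Rouquier parabolic freeness conjecture for the infinite series. Geodesic words for minimal conjugacy class representatives give a basis of the cocenter over any commutative ring. Hence the center is free of rank the number of conjugacy classes, which answers a question of Hu and Wang.

## 1. Results

### Setting

Fix $d,e\ge1$ and $n\ge2$, and put $r=de$ and $W=G(de,e,n)$. Let $R$ be a commutative ring, let $a\in R$, and let $f\in R[\xi]$ be monic of degree $d$ with $f(0)=-1$.

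The Hecke algebra $H$ has generators $z$, $t_i$ $(i\in\mathbb Z)$ and $s_3,\dots,s_n$ [CLL, N]. Its relations are the type $A$ braid relations among $s_3,\dots,s_n$ and
$$zt_i=t_{i-e}z,\quad t_it_{i-1}=t_1t_0,\quad t_is_3t_i=s_3t_is_3,\quad zs_j=s_jz\ (j\ge3),\quad t_is_j=s_jt_i\ (j\ge4),$$
$$f(z)=0,\qquad t_i^2=at_i+1,\qquad s_j^2=as_j+1 .$$
Put $s_2=t_0$. If $d=1$, then $z=1$ and $t_{i+e}=t_i$, and this is the Corran–Picantin presentation. If $n=2$ and $e$ is even, we also allow $t_i^2=a_it_i+1$ with $a_i$ depending on the parity of $i$. We call this the *two-parameter case*.

The *generic ring* $R_0$ is the polynomial ring over $\mathbb Z$ in the parameters. The *group case* is $R=\mathbb Z$, $a=0$, $f=\xi^d-1$, where $H=\mathbb ZW$.

Words in the generators of $H$ are positive words. Let $\ell(w)$ be the least length of a word representing $w\in W$. A word of that length is *geodesic*. The *weight* of a word is its number of letters other than $z$.

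For $2\le i\le n$, let $\Lambda_i$ consist of the words
$$s_is_{i-1}\cdots s_{c+1}\quad\text{and}\quad s_i\cdots s_3\,t_k\,s_2s_3\cdots s_c\qquad(1\le c\le i,\ 1\le k<r),$$
where empty ranges give empty products. Neaime's *normal forms* are the words $z^j\lambda_2\cdots\lambda_n$ with $0\le j<d$ and $\lambda_i\in\Lambda_i$.

For $J\subseteq\{1,\dots,n\}$, let $H_J\subseteq H$ and $W_J\subseteq W$ be generated by the $s_j$ with $j\in J\setminus\{1\}$, by $z$ if $1\in J$, and by all the $t_i$ if $\{1,2\}\subseteq J$. Up to conjugation and shifts $t_i\mapsto t_{i+k}$, these are all the parabolic subalgebras and subgroups. Indeed, the braid group of $W$ is an index $e$ subgroup of the Artin group of type $B_n$, with $z$ killed when $d=1$ [BMR, §3], and its parabolic subgroups come from those of that Artin group.

### Previous results

*Bases.* The algebra $H$ is free of rank $|W|$ [AK, Ar, BMR] and has a symmetrizing trace [BM, MM, CCPP]. We use both facts. For $G(d,1,n)$ with its standard generators, any choice of reduced words gives a basis [BM]. Neaime [N] proved that geodesic normal forms give bases for $G(e,e,n)$ and $G(d,1,n)$, and left the case $d,e>1$ open.

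*Parabolic subalgebras.* Malle and Rouquier [MR] conjectured that a Hecke algebra is free over each parabolic subalgebra. This is known for Coxeter groups and for $G(d,1,n)$ [KMW]. For general $G(de,e,n)$, the November 2026 account [CCPP, §2.3] records only the subgroup $G(de,e,n-1)$, due to Schönnenbeck.

*Cocenter and center.* For Coxeter groups, minimal length class representatives give a basis of the cocenter $H/[H,H]$ and, dually, of the center. This is due to Geck–Pfeiffer and Geck–Rouquier [GP, §8.2]. Hu and Shi [HS] extended it to $G(d,1,n)$. Hu and Wang [HW, §5] treated $G(de,e,n)$ in the semisimple case and asked whether the dimension of the center stays the same in general.

### New results

Let $H_{\le m}$ be the span of all words of weight at most $m$.

**Theorem A.**

1. For all $d,e,n$, the normal forms are geodesic, represent each $w\in W$ once, and form an $R$-basis $\{T_w\}$ of $H$. Those of weight at most $m$ span $H_{\le m}$.
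2. If $d=1$, every geodesic word for $w$ is congruent to $T_w$ modulo $H_{\le \ell(w)-1}$. Hence every choice of geodesic words gives a basis.
3. If $d,e\ge2$ and $R=R_0$, replacing the normal form $t_1t_0$ by the geodesic word $t_0t_{r-1}$ for the same element gives a family that is not a basis.

**Theorem B.** For every $J$, the algebra $H$ is a free left and right $H_J$-module of rank $[W:W_J]$. On each side it has a basis of geodesic words for coset representatives of minimal length. The same holds for the shifts of $H_J$. Thus the parabolic freeness conjecture holds for all $G(de,e,n)$.

**Theorem C.** For each conjugacy class $C$ of $W$ there is a geodesic word $T_C$, representing an element of minimal length in $C$, such that the $T_C$ form an $R$-basis of $H/[H,H]$. These words do not depend on $R$ or on the parameters. The center $Z(H)$ is free of rank the number of conjugacy classes of $W$, and its formation commutes with every base change.

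Theorem C constructs particular words. It does not assert that every choice of minimal words works.

The relations above are normalized as in [N]. If their constant terms are arbitrary units, as in [BMR], adjoin roots of these units to $R$ and rescale the generators. The extension is faithfully flat, and each word is multiplied by a unit. So the basis theorems, and with them the statement on the center, also hold in that generality.

We exclude the two-parameter case until Section 6.

## 2. Labelled words

Put $K_0=R$. For $m\ge1$, let $K_m$ be the Ariki–Koike algebra generated by $x,s_2,\dots,s_m$, with the type $A$ braid relations and
$$xs_2xs_2=s_2xs_2x,\quad xs_i=s_ix\ (i\ge3),\quad s_i^2=as_i+1,\quad f(x^e)=0.$$
It is free of rank $r^mm!$ [AK]. Grade it by $\mathbb Z/e$, with $\deg x=1$ and $\deg s_i=0$. A superscript $0$ denotes the part of degree zero.

Write $K=K_n$, $A=K_1$ and $\bar A=A/R\cdot1$. The element $x$ is a unit, so any $r$ consecutive powers of $x$ form a basis of $A$.

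The following embedding goes back to Ariki [Ar].

**Lemma 1.** The map $z\mapsto x^e$, $t_i\mapsto x^{-i}s_2x^i$, $s_j\mapsto s_j$ identifies $H$ with $K^0$.

*Proof.* The shift $\phi\colon t_i\mapsto t_{i+1}$, fixing the other generators, is an automorphism of $H$, and $\phi^e(h)=z^{-1}hz$. Form the skew polynomial ring over $H$ with $hx=x\phi(h)$. In it, $x^ez^{-1}$ is central, and the quotient by $x^ez^{-1}-1$ is $H'=\bigoplus_{0\le i<e}x^iH$.

Eliminate $z$ and the $t_i$, $i\ne0$, from the presentation of $H'$. The relation $t_1t_0=t_0t_{-1}$ becomes $s_2xs_2x=xs_2xs_2$, and the resulting relations are equivalent to those of $K$. Hence $H'=K$. ∎

From $t_it_{i-1}=t_jt_{j-1}$ we get $t_j^{-1}t_i=t_{j-1}t_{i-1}^{-1}$. As in [N], this gives
$$t_jt_i-t_{j-1}t_{i-1}\in Rt_i+Rt_{j-1}. \tag{1}$$
Taking $i=1$ and $j=c+1$ shows that $x$ commutes with $s_2x^cs_2$ modulo the $A$-bimodule $As_2A$. Therefore
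$$s_2gs_2h\equiv hs_2gs_2\pmod{As_2A}\qquad(g,h\in A). \tag{2}$$
This is the weak braid relation of [BM], whose rewriting method we now adapt.

Let $\mathsf B$ be the Coxeter group of type $B_n$, with generators $s_1,\dots,s_n$ and $(s_1s_2)^4=1$. A *labelled word* is a word in these generators in which each occurrence of $s_1$ is replaced by an element of $A$, its *label*. Its *weight* is the number of letters $s_i$ with $i\ge2$. Let $F_m=F_mK$ be the span of the labelled words of weight at most $m$.

Consider the following moves:

- braid moves, including $s_2gs_2h\leftrightarrow hs_2gs_2$;
- multiplying two adjacent labels;
- deleting a label $1$.

By (2), they preserve the weight $m$ of a word and its value modulo $F_{m-1}$. A word of weight $m$ containing $s_is_i$ with $i\geq 2$ lies in $F_{m-1}$.

**Proposition 2.** For each $\omega\in\mathsf B$ fix a reduced word, containing $p(\omega)$ letters $s_1$. Fix also a family of label tuples whose tensor products form a basis of $\bar A^{\otimes p(\omega)}$. The resulting labelled words form a basis of $K$, and those of weight at most $m$ span $F_m$.

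*Proof.* We prove spanning by induction on the weight, and then on the number of letters. By Tits' word theorem, braid moves turn a non-reduced word into one with two equal adjacent letters. Such a labelled word lies in $F_{m-1}$, or can be shortened by multiplying labels.

Braid moves turn a reduced word into the chosen one. Its value is multilinear in the labels. The module $A^{\otimes p(\omega)}$ is spanned by the chosen tensors and by tensors with a factor $1$, and the latter give shorter words. This proves spanning.

The integer $p(\omega)$ is the number of negative entries of the signed permutation $\omega$. So there are $\sum_\omega(r-1)^{p(\omega)}=r^nn!$ words, and they form a basis. ∎

In the group case, $K=\mathbb ZG$ with $G=G(r,1,n)$ and $x=\operatorname{diag}(\zeta,1,\dots,1)$, where $\zeta$ is a primitive $r$-th root of unity. Let $\operatorname{wt}(g)$ be the least weight of a word in $x^{\pm1},s_2,\dots,s_n$ representing $g\in G$. If the labels in Proposition 2 are powers of $x$, its words represent each $g\in G$ once. The word for $g$ has weight $\operatorname{wt}(g)$, because $g\in F_{\operatorname{wt}(g)}$.

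For $w\in W$, write the product of the nonzero entries of $w$ as $\zeta^{ej(w)}$ with $0\le j(w)<d$. Every word for $w$ has at least $j(w)$ letters $z$, so
$$\ell(w)\ge j(w)+\operatorname{wt}(w). \tag{3}$$
Conversely, take a word in $x^{\pm1},s_2,\dots,s_n$ whose exponent sum in $x$ is $N$. Using $s_2x^i=x^it_i$, we can rewrite it in $K$ as
$$x^N\cdot(\text{a word of the same weight in the }t_i\text{ and }s_j). \tag{4}$$

## 3. Proofs of Theorems A and B

**Proof of A(1).** Every element of $\mathsf B$ has a unique reduced word of the form $v_1\cdots v_n$, where $v_i$ is $s_i\cdots s_{c+1}$ or $s_i\cdots s_2s_1s_2\cdots s_c$ with $1\le c\le i$ [GP, §1.4]. Label these words by $x,\dots,x^{r-1}$, and let $V_i$ be the set of labelled $i$-th factors. Proposition 2 gives $K_{i-1}\subseteq K_i$, shows that $V_i$ is a left $K_{i-1}$-basis of $K_i$, and yields
$$F_mK_i=\bigoplus_{v\in V_i}(F_{m-\operatorname{wt}v}K_{i-1})\,v\qquad(i\ge2).$$

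This remains true if each $v$ with label $x^k$ is replaced by $x^{-k}v$, since $x$ is a unit of $K_{i-1}$ that preserves the filtration. The replacement turns $V_i$ into $\Lambda_i$. By induction, $F_m$ is a free left $A$-module on the products $\lambda_2\cdots\lambda_n$ of weight at most $m$.

Take degree zero parts. The normal forms of weight at most $m$ are then a basis of $F_m^0=H_{\le m}$. In the group case, this shows that each $w$ has exactly one normal form, of weight $\operatorname{wt}(w)$. It is geodesic by (3). ∎

**Proof of A(2).** Here $x^e=1$ and $\ell(w)=\operatorname{wt}(w)$. Write a geodesic word for $w$ as a labelled word with labels in $\{1,x,\dots,x^{e-1}\}$. The three moves preserve the element of $G$ that it represents. They cannot produce $s_is_i$ with $i\ge2$, because the weight is minimal.

By Tits' theorem, the moves therefore lead to the unique word in $V_1\cdots V_n$ representing $w$. The same is true of $T_w$. So the two words agree modulo $F_{\ell(w)-1}^0$. ∎

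**Proof of A(3).** Specialize to $R=\mathbb Z[a,b]$ and $f=\xi^d-b\xi-1$. Write $z^{-d}=\sum_{0\le i<d}\alpha_iz^i$. The recursion $z^{-j}=z^{d-j}-bz^{1-j}$ gives $\alpha_0=1+(-b)^d$. By (2),
$$t_0t_{r-1}\equiv x^{r-1}s_2x^{1-r}s_2=\sum_{0\le i<d}\alpha_i\,z^{d+i}\,t_{1+ei}t_0\pmod{H_{\le1}}.$$
Here $1\le 1+ei<r$ and $z^d=1+bz$. So the coefficient of the normal form $t_1t_0$ is $1+(-b)^d$, which is not a unit. ∎

**Proof of Theorem B.** Let $K_J$ be generated by the $s_j$ with $j\in J\setminus\{1\}$, and by $x$ if $1\in J$. By (4), $K_J^0=H_J$.

In Proposition 2, choose reduced words $uv$, where $u$ runs over $\mathsf B_J$ and $v$ over the minimal representatives of $\mathsf B_J\backslash\mathsf B$. Label $u$ by $x,\dots,x^{r-1}$. Label $v$ by all tuples $(x^{c_1},\dots,x^{c_p})$ in which every $c_i$ is nonzero and every partial sum of the $c_i$ lies in $[0,r-1]$. Given $c_1,\dots,c_{i-1}$, the integer $c_i$ runs over the nonzero members of an interval of $r$ integers containing $0$. So these tuples give a basis of $\bar A^{\otimes p}$.

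The labelled words $u$ span $K_J$, by the proof of Proposition 2. Hence they are a basis of $K_J$, and the labelled words $v$ are a left $K_J$-basis of $K$. By the group case, each $v$ has minimal weight in its coset in $G$. Let $N\in[0,r-1]$ be its exponent sum.

If $1\in J$, replace $v$ by $x^{-N}v$. The new $K_J$-basis lies in degree zero, so it is an $H_J$-basis of $H$. By (4), it consists of words without the letter $z$.

If $1\notin J$, then $K_J=H_J$, and the words $v$ with $e\mid N$ are an $H_J$-basis of $H$. By (4), such a word equals $z^{N/e}$ times a word without $z$. The function $j(\cdot)$ takes the constant value $N/e$ on its coset.

In both cases, (3) shows that the words are geodesic and of minimal length in their cosets. The anti-automorphism that fixes $z$ and the $s_j$ and sends $t_i$ to $t_{-i}$ gives the right-hand version. Applying $\phi$ gives the shifts. Finally, $H_J$ is free of rank $|W_J|$, so the surjection onto it from the Hecke algebra of $W_J$ is an isomorphism. ∎

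## 4. The twisted cocenter

Hu and Wang [HW] proposed studying $Z(H)$ through twisted centers of $K$. We use the dual objects, with a formal twist, and treat all ranks at once.

Let $S=R[\epsilon]/(\epsilon^e-1)$. Let $\mathcal T_m$ be the quotient of the $S$-module $S\otimes_RK_m$ by the relations
$$uv\sim\epsilon^{\deg u}vu\qquad(u,v\text{ homogeneous}).$$
The module $\mathcal T=\bigoplus_{m\ge0}\mathcal T_m$ is graded by the *size* $m$ and by the degree.

If $u$ has size $m$ and degree $c$, then $u\sim\epsilon^cu$, by taking $v=1$. Also $u\sim\epsilon^mu$, because $(xs_2\cdots s_m)^m$ is a central unit of $K_m$ of degree $m$. Applying these facts to an element and to its image gives:

> **(∗)** If an $S$-linear operator on a graded quotient of $\mathcal T$ raises size by $k$ and degree by $c$, then $\epsilon^k$ and $\epsilon^c$ act trivially on its image.

### 4.1 Adding a cycle

For $m\ge0$, $k\ge1$ and $g\in A$, put
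$$L_{m+1}(g)=s_{m+1}\cdots s_2\,g\,s_2\cdots s_{m+1},\qquad \kappa_{m,k}=s_{m+2}\cdots s_{m+k}.$$
The element $\kappa_{m,k}$ commutes with $K_m$. Put $N_1=0$, and let $N_{m+1}$ be the $K_m$-bimodule $K_ms_{m+1}K_m$ for $m\ge1$.

**Lemma 3.**

(a) $K_{m+1}=N_{m+1}+K_m+K_mL_{m+1}(A)$.

(b) $L_{m+1}(g)$ commutes with $K_m$ modulo $N_{m+1}$.

(c) With $\rho=s_{m+2}\cdots s_{m+j+1}$, we have $L_{m+j+1}(g)\equiv\rho^{-1}L_{m+1}(g)\rho$ modulo $N_{m+j+1}$. In particular, $L_{j+1}(1)\equiv1$ modulo $N_{j+1}$.

*Proof.* For (a), every element of $V_{m+1}$ other than $1$ and the $L_{m+1}(x^k)$ lies in $s_{m+1}K_m$.

The braid relation gives $s_{m+2}N_{m+1}s_{m+2}\subseteq N_{m+2}$. Together with (2), this shows that $[x,L_{m+1}(g)]\in N_{m+1}$ for $m\ge1$. The braid relations also show that $L_{m+1}(g)$ commutes with $s_2,\dots,s_m$. This proves (b).

Part (c) follows by induction on $j$ from the same inclusion and from $s_iys_i-s_i^{-1}ys_i=ays_i\in N_i$ for $y\in K_{i-1}$. ∎

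For $k\ge0$, let $\mathcal D_k\subseteq\mathcal T$ be the $S$-span of the images of
$$K_ms_{m+1}\cdots s_{m+k}\subseteq K_{m+k}\qquad(m\ge1).$$
Then $\mathcal D_0\supseteq\mathcal D_1\supseteq\cdots$ and $\mathcal T/\mathcal D_0=S$. Moreover, $\mathcal D_k$ is zero in sizes at most $k$. Cycling the right-hand factor $K_m$ of $N_{m+1}$ to the left gives
$$N_{m+1}\kappa_{m,k}\subseteq\mathcal D_k. \tag{5}$$

For $u\in K_m$, define elements of $K_{m+k}$ by
$$\gamma_ku=u\,\kappa_{m,k},\qquad \theta_k(g)u=u\,L_{m+1}(g)\,\kappa_{m,k}.$$
Each $\gamma_k$ induces an $S$-linear operator on $\mathcal T$. By Lemma 3(b) and (5), each $\theta_k(g)$ induces an $S$-linear map $\mathcal T\to\mathcal T/\mathcal D_k$.

### 4.2 Exchanging adjacent cycles

Fix $m\ge0$ and write $\sigma_i=s_{m+i}$. Let $g,h\in K_{m+1}$ be homogeneous. They commute with $\sigma_i$ for $i\ge3$. For $1\le p<q$, put
$$E_p(g,h)=g\,(\sigma_2\cdots\sigma_p)(\sigma_{p+1}\cdots\sigma_2)\,h\,(\sigma_2\cdots\sigma_q)\in K_{m+q}.$$

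**Lemma 4.** Let $k\ge1$.

(a) If $q=2k$, then $E_k(g,h)\sim\epsilon^{\deg g}E_k(h,g)$.

(b) If $q=2k+1$, then $E_{k+1}(g,h)\in\mathcal D_k$.

*Proof.* Put $X_p(g)=g\sigma_2\cdots\sigma_p$ and $Y_p=X_p(g)X_q(h)$. The braid relations give
$$E_p(g,h)=\sigma_{p+1}\cdots\sigma_3\,Y_{p+1},\qquad \sigma_{i+1}X_p(g)=X_p(g)\sigma_i\quad(2\le i<p).$$
The second identity implies
$$Y_{p+1}=Y_p\sigma_p\quad(2\le p<q),\qquad \sigma_iY_p=Y_p\sigma_{i-2}\quad(4\le i\le p). \tag{6}$$

Let $2\le j\le p\le q$ with $j\equiv p\pmod 2$, and let $v$ be a word in $\sigma_2,\dots,\sigma_{j-1}$. For $j+2\le i\le p$ we have $vY_p\sigma_i\sim\sigma_ivY_p=vY_p\sigma_{i-2}$. Starting from $i=p$, we obtain
$$vY_p\sigma_p\sim\sigma_jvY_p. \tag{7}$$
Apply (6) and (7) successively with $(j,p)=(3,2k-1),(4,2k-2),\dots,(k+1,k+1)$. There are no steps if $k=1$. This gives
$$vY_{2k}\sim\sigma_{k+1}\cdots\sigma_3\,v\,Y_{k+1}\qquad(v=1\text{ or }\sigma_2). \tag{8}$$

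If $q=2k$, then (8) gives $E_k(g,h)\sim X_q(g)X_q(h)$. Exchanging the two factors proves (a).

Now let $q=2k+1$. The right side of (8) lies in $K_{m+k+1}\sigma_{k+2}\cdots\sigma_{2k+1}$. So $Y_{2k}$ and $\sigma_2Y_{2k}$ lie in $\mathcal D_k$. Applying (7) and (6) with $(j,p)=(3,2k+1),(4,2k),\dots,(k+2,k+2)$ gives
$$E_{k+1}(g,h)\sim Y_q\sigma_q=aY_q+X_q(g)X_{2k}(h).$$
For the first term, $Y_q=Y_{2k}\sigma_{2k}\sim\sigma_2Y_{2k}$ by (7). The second term is equivalent to $\epsilon^{\deg g}X_{2k}(h)X_q(g)$, a multiple of $Y_{2k}$ with $g$ and $h$ exchanged. Both terms therefore lie in $\mathcal D_k$. ∎

Put $\mathcal U=\sum_{k\ge1}\gamma_k\mathcal T$ and $Q_k=\mathcal T/(\mathcal U+\mathcal D_k)$. Then $Q_0=S$.

**Proposition 5.** The operators $\gamma_k$ on $\mathcal T$ commute. For $k\ge1$, the maps $\theta_k(g)$ make $Q_k$ a module over $\operatorname{Sym}_R\bar A$. If $I$ is the augmentation ideal of $\operatorname{Sym}_R\bar A$, then $Q_k/IQ_k=Q_{k-1}$.

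*Proof.* The braid
$$\beta=(\sigma_{k+1}\cdots\sigma_{k+j})\cdots(\sigma_3\cdots\sigma_{j+2})(\sigma_2\cdots\sigma_{j+1})$$
exchanges adjacent blocks of $k$ and $j$ strands. It commutes with $K_m$, and it satisfies
$$\beta^{-1}\kappa_{m,k}\beta=\kappa_{m+j,k},\qquad\beta^{-1}\kappa_{m+k,j}\beta=\kappa_{m,j},\qquad\beta^{-1}y\beta=\rho^{-1}y\rho\quad(y\in K_{m+1}),$$
with $\rho$ as in Lemma 3(c). Hence, for $u\in K_m$,
$$\gamma_j(u\,y\,\kappa_{m,k})\sim(\gamma_ju)\,\rho^{-1}y\rho\,\kappa_{m+j,k}.$$
Taking $y=1$ shows that $\gamma_j\gamma_k=\gamma_k\gamma_j$. Taking $y=L_{m+1}(g)$, and using Lemma 3(c) and (5), shows that $\theta_k(g)\mathcal U\subseteq\mathcal U+\mathcal D_k$.

The module $\mathcal D_k$ is spanned by the elements $y\sigma_2\cdots\sigma_{k+1}$ with $m\ge 0$ and $y\in K_{m+1}$ homogeneous. For homogeneous $g$, the map $\theta_k(g)$ sends such an element to $E_{k+1}(y,L_{m+1}(g))$ with $q=2k+1$. This lies in $\mathcal D_k$ by Lemma 4(b). Thus $\theta_k(g)$ acts on $Q_k$.

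The action is linear in $g$. By Lemma 3(c) and (5), $\theta_k(1)\equiv\gamma_k$ modulo $\mathcal D_k$. So the action depends only on the class of $g$ in $\bar A$.

Next let $g,h\in A$ and $u\in K_m$ be homogeneous. Write $L=L_{m+1}$ and $c=\deg u+\deg g$. By Lemma 4(a), with $q=2k$,
$$\theta_k(h)\theta_k(g)u=E_k(uL(g),L(h))\sim\epsilon^cE_k(L(h),uL(g))=\epsilon^c\,\theta_k(g)\bigl(L(h)\,u\,\kappa_{m,k}\bigr).$$
By Lemma 3(b) and (5), $L(h)u\kappa_{m,k}=\theta_k(h)u$ in $Q_k$. Also $\epsilon^c$ fixes $\theta_k(g)u$, which has degree $c$, so it fixes the left side. Hence $\theta_k(g)$ and $\theta_k(h)$ commute on $Q_k$.

Finally, Lemma 3(a) and (5) give $\mathcal D_{k-1}=\mathcal D_k+\gamma_k\mathcal T+\theta_k(A)\mathcal T$. This is the last assertion. ∎

### 4.3 A spanning set

To obtain geodesic words, we must keep the exponent sum of $x$ in $[0,r-1]$. Write $[c]$ for the class of $x^c$ in a quotient of $A$.

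**Lemma 6.** Let $0\le N<r$ and $p\ge0$. For each multiset of $p$ nonzero residues modulo $r$, one can choose integer representatives $c_1,\dots,c_p$ with $0\le N+\sum c_i<r$, so that the monomials $[c_1]\cdots[c_p]$ span $\operatorname{Sym}^p\bar A$. The choice is independent of $R$ and $f$.

*Proof.* Let $\Omega$ be an interval of at most $r$ integers containing $0$, and put $A_\Omega=A/\sum_{c\in\Omega}Rx^c$. We prove the statement for $A_\Omega$ and the residues not represented in $\Omega$, by induction on $p+r-|\Omega|$. The lemma is the case $\Omega=\{0\}$.

The cases $p=0$ and $|\Omega|=r$ are trivial. Otherwise, the interval $[-N,r-1-N]$ contains $0$ and is not contained in $\Omega$. So it contains an integer $c\notin\Omega$ adjacent to $\Omega$. There is an exact sequence
$$\operatorname{Sym}^{p-1}A_\Omega\xrightarrow{\ [c]\ }\operatorname{Sym}^pA_\Omega\longrightarrow\operatorname{Sym}^pA_{\Omega\cup\{c\}}\longrightarrow0 .$$
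Apply induction to the left term with $N+c$, and to the right term with $N$. These account for the multisets that contain the residue of $c$ and for those that do not. ∎

A *type* $\tau$ is a finite multiset of pairs $(k,c)$, where $k\ge1$ is a *length* and $c\in\mathbb Z/r$ is a *colour*. Let $\delta(\tau)$ be the greatest common divisor of $e$ and all the lengths and colours in $\tau$.

A *standard word* is a word
$$y=\gamma_{l_h}\cdots\gamma_{l_1}\,\theta_{k_p}(x^{c_p})\cdots\theta_{k_1}(x^{c_1})\,1,\qquad k_1\le\dots\le k_p,\quad r\nmid c_i,\quad 0\le\textstyle\sum c_i<r,$$
where $1\in K_0$. Its type consists of the pairs $(k_i,c_i)$ and $(l_i,0)$. These words have the shape of the class representatives in [GP, §3.4] and [HS], but the exponents $c_i$ may be negative.

**Proposition 7.** One can choose a standard word $y_\tau$ of each type $\tau$, independently of $R$ and the parameters, so that the elements $\epsilon^iy_\tau$ with $0\le i<\delta(\tau)$ span $\mathcal T$ over $R$.

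*Proof.* Call a family $(y_\tau)$ *adapted* to a graded quotient $Q$ of $\mathcal T$ if:

- it spans $Q$ over $S$; and
- in each size it can be ordered so that $(\epsilon^{\delta(\tau)}-1)y_\tau$ lies in the $S$-span of the earlier words.

It suffices to find a family adapted to $\mathcal T$.

We first construct a family adapted to $Q_k$, indexed by the types with nonzero colours and lengths at most $k$. For $Q_0=S$, take the empty word.

Suppose that $(y_\tau)$ is adapted to $Q_{k-1}$. The $I$-adic filtration of $Q_k$ is finite in each size. Proposition 5 gives $S$-linear surjections
$$\operatorname{Sym}^p\bar A\otimes_RQ_{k-1}\longrightarrow I^pQ_k/I^{p+1}Q_k .$$
The ordering of the $y_\tau$ therefore filters the target. The layer belonging to $y_\tau$ is a quotient of $\operatorname{Sym}^p\bar A\otimes_R S/(\epsilon^{\delta(\tau)}-1)$.

Apply Lemma 6 with $N$ the exponent sum of $y_\tau$. This layer is then spanned over $S$ by standard words
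$$y_{\tau'}=\theta_k(x^{c_p})\cdots\theta_k(x^{c_1})\,y_\tau,$$
one for each type $\tau'$ obtained from $\tau$ by adding $p$ pairs of length $k$ and nonzero colour. In the layer, $y_{\tau'}$ is fixed by $\epsilon^{\delta(\tau)}$. If $p>0$, it is also fixed by $\epsilon^k$ and by each $\epsilon^{c_i}$, by (∗). So it is fixed by $\epsilon^{\delta(\tau')}$. Ordering the words layer by layer, starting from the smallest submodule, gives a family adapted to $Q_k$.

Since $Q_k$ agrees with $\mathcal T/\mathcal U$ in sizes at most $k$, we obtain a family adapted to $\mathcal T/\mathcal U$.

Now repeat the argument for the action of the polynomial ring $R[\gamma_1,\gamma_2,\dots]$ on $\mathcal T$, using its monomials in place of those of Lemma 6. The quotient by the augmentation ideal is $\mathcal T/\mathcal U$, and $\epsilon^l$ fixes the image of $\gamma_l$ by (∗). This adds the pairs of colour zero and gives a family adapted to $\mathcal T$. ∎

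## 5. Proof of Theorem C

**Spanning.** The rule $\epsilon^i\otimes h\mapsto x^ihx^{-i}$ defines a surjection $\mathcal T_n^0\to H/[H,H]$. Indeed, conjugation by $x$ is an automorphism of $H$ whose $e$-th power is inner. Moreover, if $\deg u=c=-\deg v$, then
$$uv=(ux^{-c})(x^cv)\equiv x^c\,vu\,x^{-c}\pmod{[H,H]}.$$
By Proposition 7, the cocenter is spanned by the elements
$$x^iy_\tau x^{-i}\qquad(0\le i<\delta(\tau)), \tag{9}$$
where the lengths in $\tau$ sum to $n$ and the colours sum to $0$ modulo $e$. By (4), each element is a word $z^jy'$ with $0\le j<d$, where $y'$ has no letter $z$ and has the same weight as $y_\tau$. These words are the $T_C$.

**They represent each class once.** The conjugacy classes of $G=G(r,1,n)$ are indexed by types. A cycle of a monomial matrix contributes $(k,c)$ if it has length $k$ and its nonzero entries have product $\zeta^c$. The word $y_\tau$ represents the class of type $\tau$.

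Its centralizer in $G$ is generated by three kinds of elements:

- its individual cycles;
- the diagonal matrices equal to $\zeta$ on the support of one cycle and to $1$ elsewhere;
- permutation matrices exchanging equal cycles.

Their images in $G/W=\mathbb Z/e$ are the colours, the lengths and $0$, respectively. These generate a subgroup of index $\delta(\tau)$. So a $G$-class of type $\tau$ contained in $W$ splits into $\delta(\tau)$ classes of $W$, represented by (9).

**They have minimal length.** The function $j(\cdot)$ is constant on classes. By (3), it suffices to show that $\operatorname{wt}(w)$ is at least the weight of $y_\tau$ for every $w\in G$ of type $\tau$.

Write $w=v_1\cdots v_n$ with $v_i\in V_i$. In $G$,
$$s_i\cdots s_2\,x^k\,s_2\cdots s_c=L_i(x^k)\,s_i\cdots s_{c+1},$$
and $L_i(x^k)$ is diagonal with $\zeta^k$ in position $i$. So the index $c$ of $v_i$ depends only on the underlying permutation of $w$. The weight of $v_i$ is $i-c$ if the nonzero entry in row $i$ is $1$, and is $i+c-2\ge i-c$ otherwise.

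Choose one nonzero entry different from $1$ in each of the $p$ cycles of nonzero colour. Replace these entries by $-1$, and all other nonzero entries by $1$. By the weights just computed, the resulting element $\omega\in\mathsf B$ has Coxeter length at most $\operatorname{wt}(w)+p$. It has negative cycles of lengths $k_1\le\dots\le k_p$ and positive cycles of lengths $l_1,\dots,l_h$.

By [GP, Proposition 3.4.7], the minimal length in this class of $\mathsf B$ is attained by the product of the negative blocks in increasing order of length, followed by the positive blocks. Up to the order of the positive blocks, which does not affect the length, this product is the reduced word obtained from $y_\tau$ by replacing each label by $s_1$. Its length is the weight of $y_\tau$ plus $p$. The required inequality follows.

**Independence.** Let $R=R_0$, and let $\Bbbk$ be an algebraic closure of its fraction field. The algebra $H$ is free and specializes to $\mathbb ZW$. Tits' deformation theorem [GP, §7.4] therefore gives $\Bbbk\otimes H\cong\Bbbk W$.

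The cocenter of $\Bbbk W$ has dimension the number of conjugacy classes. So the spanning family $(T_C)$ is independent over $\Bbbk$, and hence over $R_0$. Cocenters commute with base change, which gives the result for every $R$.

**The center.** A symmetrizing trace $\operatorname{tr}$ over $R_0$ specializes to one over $R$. The map $c\mapsto\operatorname{tr}(c\,\cdot)$ identifies $Z(H)$ with $\operatorname{Hom}_R(H/[H,H],R)$, compatibly with base change. The dual basis of $(T_C)$ is therefore a basis of $Z(H)$ for every $R$. ∎

## 6. The two-parameter case

Let $n=2$, let $e$ be even, and let $t_i^2=a_it_i+1$. The assertions that concern only $W$ have already been proved. Relation (1) still holds, with the same proof.

Keep $A=R[x]/(f(x^e))$, and define
$$\psi\colon(A\otimes A)^0\to H,\qquad\psi(x^c\otimes x^{c'})=z^{(c+c')/e}\,t_{c'} .$$
This is well defined, because multiplying the first or second factor by $x^e$ corresponds to multiplying by $z$ on the left or on the right. Its image $M$ contains every $z^jt_k$, and is spanned by those with $0\le j<d$ and $0\le k<r$.

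**Theorem A.** By (1), $t_jt_i\equiv t_{j-i}t_0$ modulo $M$. Hence $M^2\subseteq M+Mt_0$, and then $M^3\subseteq M+Mt_0$. Also $z^j=z^jt_0^2-a_0z^jt_0$. So $M+Mt_0$ is a subalgebra containing all the generators, and it equals $H$.

The $2dr=|W|$ normal forms therefore span $H$. Since $H$ is free of rank $|W|$, they form a basis. We have $H_{\le0}=R[z]$, $H_{\le1}=R[z]+M$ and $H_{\le2}=H$, which completes A(1). The congruence $t_jt_i\equiv t_{j-i}t_0$ gives A(2). Specializing $a_0=a_1$ gives A(3).

**Theorem B.** The normal forms show that $\Lambda_2$ is a left basis over $R[z]$. They also show that the words $z^j$ and $z^jt_k$, with $0\le j<d$ and $1\le k<r$, are a right basis over $R[t_0]$. These words are minimal in their cosets, and the remaining sets $J$ are trivial.

The anti-automorphism $t_i\mapsto t_{-i}$ exchanges the two sides. The shift $\phi$ is an isomorphism onto the algebra with $a_0$ and $a_1$ exchanged, which covers the shifted subalgebras.

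**Theorem C.** The words (9) are now:

- $z^j$, $z^jt_0$ and $z^jt_{-1}$, for $0\le j<d$;
- $\psi(x^c\otimes x^{c'})\,t_0$, where $[c][c']$ runs over the monomials of degree zero in Lemma 6 for $p=2$ and $N=0$.

Conjugation by $t_1t_0$ fixes $z$ and sends $t_k$ to $t_{k+2}$. So the first family spans the image of $H_{\le1}$ in the cocenter.

Work modulo $H_{\le1}+[H,H]$, and let $c+c'=ej$. The element $\psi(x^c\otimes x^{c'})t_0$ vanishes if $c'=0$. It is symmetric in $c$ and $c'$, because
$$z^jt_{c'}t_0\equiv t_0z^jt_{c'}=z^jt_{c+c'}t_{c'}\equiv z^jt_ct_0 .$$
Hence $H/(H_{\le1}+[H,H])$ is a quotient of $(\operatorname{Sym}^2\bar A)^0$. By Lemma 6, the second family spans it. Independence and the statement on the center follow as in Section 5. ∎

## References

- **[AK]** S. Ariki, K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible representations*, Adv. Math. 106 (1994).
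- **[Ar]** S. Ariki, *Representation theory of a Hecke algebra of $G(r,p,n)$*, J. Algebra 177 (1995).
- **[BM]** K. Bremke, G. Malle, *Reduced words and a length function for $G(e,1,n)$*, Indag. Math. 8 (1997).
- **[BMR]** M. Broué, G. Malle, R. Rouquier, *Complex reflection groups, braid groups, Hecke algebras*, J. reine angew. Math. 500 (1998).
- **[CCPP]** E. Chavli, M. Chlouveraki, G. Pfeiffer, K. Psaromiligkos, *The BMM symmetrising trace conjecture holds for all complex reflection groups*, arXiv:2611.21912.
- **[CLL]** R. Corran, E.-K. Lee, S.-J. Lee, *Braid groups of imprimitive complex reflection groups*, J. Algebra 427 (2015).
- **[GP]** M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.
- **[HS]** J. Hu, L. Shi, *On the cocenter of the cyclotomic Hecke algebra of type $G(r,1,n)$*, arXiv:2211.07069.
- **[HW]** J. Hu, S. Wang, *Seminormal basis for the cyclotomic Hecke algebra of type $G(r,p,n)$*, arXiv:2410.13158.
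- **[KMW]** T. Kuwabara, H. Miyachi, K. Wada, *On the Mackey formulas for cyclotomic Hecke algebras and categories $\mathcal O$ of rational Cherednik algebras*, arXiv:1801.03761.
- **[MM]** G. Malle, A. Mathas, *Symmetric cyclotomic Hecke algebras*, J. Algebra 205 (1998).
- **[MR]** G. Malle, R. Rouquier, *Familles de caractères de groupes de réflexions complexes*, Represent. Theory 7 (2003).
- **[N]** G. Neaime, *Geodesic normal forms and Hecke algebras for the complex reflection groups $G(de,e,n)$*, arXiv:1810.12053.
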